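\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=1.0in]{geometry}
\usepackage[colorlinks=true,allcolors=black]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\G}{\mathbb{G}}
\newcommand{\GH}{\widehat{\mathbb{G}}}
\newcommand{\LI}{L^{\infty}(\GH)}
\newcommand{\LO}{L^{1}(\GH)}
\newcommand{\li}{\ell^{\infty}(\G)}
\newcommand{\lt}{\ell^{2}(\G)}
\newcommand{\Pol}{\mathrm{Pol}(\GH)}
\newcommand{\Irr}{\mathrm{Irr}(\GH)}
\newcommand{\Gam}{\widehat{\Gamma}}
\newcommand{\Gop}{\widehat{\Gamma}^{\mathrm{op}}}
\newcommand{\haar}{\widehat{\varphi}}
\newcommand{\ww}{\widetilde{W}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\n}{\mathsf{N}}
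\newcommand{\id}{\mathrm{id}}
\newcommand{\ten}{\otimes}
\newcommand{\oten}{\mathbin{\overline{\otimes}}}
\newcommand{\mten}{\otimes_{\mathrm{min}}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[The Fej\'er theorem for discrete quantum groups]{A short proof of the Fej\'er theorem for discrete quantum groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Crann, Kazemi and Neufang which characterizes the approximation property of a discrete quantum group by Fej\'er summability in its von Neumann algebraic, or in its reduced $C^*$--algebraic, crossed products. The theory of completely bounded multipliers is replaced by one elementary Banach space lemma, which yields both directions of the $C^*$--algebraic statement.
\end{abstract}

\maketitle

\section{Introduction}

Fej\'er's theorem \cite{Fe} recovers a continuous function on the circle as a uniform limit of finite weighted sums of the terms of its Fourier series. For bounded measurable functions the same sums converge weak*. If a discrete group $G$ acts on an operator algebra, one may likewise ask for finitely supported weights $f_\iota$ such that
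\[
T=\lim_\iota\sum_{s\in G}f_\iota(s)E(Tu(s)^*)u(s)
\]
throughout the crossed product, $E$ being the conditional expectation onto the coefficients and $u(s)$ the implementing unitaries. Such weights were found for amenable and for weakly amenable groups (see \cite{ZM,BC}). Crann and Neufang \cite{CN} proved, in the generality of locally compact groups, that their existence for all actions is equivalent to the approximation property (AP) of Haagerup and Kraus \cite{HK}. See also the work of Suzuki \cite{Su}.

For a discrete quantum group $\G$, the corresponding sums are
\begin{equation}\label{e:sum}
\sigma_{f,\F}(T)=\sum_{\beta\in\F}\sum_{i,j,k=1}^{n_\beta}\frac{d_\beta}{\lambda_i^\beta}\la f,u_{ji}^\beta\ra\, E\big(T((u_{ki}^\beta)^*\ten1)\big)(u_{kj}^\beta\ten1),
\end{equation}
where $f\in\LO$ and $\F\subseteq\Irr$ is finite. It was shown by Crann, Kazemi and Neufang \cite[Theorems 3.2 and 3.7]{CKN} that the AP of $\G$ is equivalent to the convergence of some net of these sums to $T$, either weak* in all von Neumann crossed products, or in norm in all reduced $C^*$--crossed products. More recently, the AP of a locally compact quantum group was characterized in \cite{CDK} through weak*-closed crossed products of dual operator spaces.

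The difficulty in the theorem of \cite{CKN} lies in its $C^*$--algebraic half. The AP provides weak* convergence of a net of maps with no bound on their norms, so convergence cannot be extended from a dense subspace. The proof in \cite{CKN} therefore passes through the completely bounded multipliers of $\LO$. It uses their representation theorem \cite{JNR}, the description of their predual \cite[Proposition 3.9]{DKV}, and the equivalence of two definitions of the AP \cite[Theorem 4.4]{DKV}. It also extends the action to the bidual of the coefficient algebra and analyses spectral projections there. The arguments for groups in \cite[Lemma 3.2 and Corollary 3.3]{Su} and for discrete Kac algebras in \cite[\S5]{KR} work in the predual of the multiplier algebra as well.

In this paper we prove the whole theorem without these tools. Write an element of the reduced crossed product as a rapidly convergent series of elements with finite Fourier support. Each term lies in a finite-dimensional space that is invariant under all the maps $\sigma_{f,\F}$, and on that space a given functional agrees with a normal one. Putting the terms on the diagonal of a single operator then converts weak* convergence into weak convergence. The conversion is an exact identity, valid for all $f$ at once, so no bound is needed. The same lemma, applied to a predual, gives the converse.

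This lemma and its two uses are our contribution, and its ingredients are classical. They are Helly's lemma, and the use of null sequences and diagonal operators familiar from the approximation properties of Banach and operator spaces \cite{Gr,ER,HK}. Approximation by finitely supported elements also occurs in \cite{Su,CKN}, as does our final Hahn--Banach step. Our treatment of the von Neumann algebraic half is a condensed form of that in \cite{CKN}.

Section 2 fixes notation and lists the standard facts we rely on. Section 3 contains the proof.

\section{Preliminaries}

We write $\mten$ and $\oten$ for the minimal and the von Neumann tensor products. Throughout, $H=\ell^2(\mathbb{N})$, while $K$ is an arbitrary Hilbert space. Our conventions are those of \cite{CKN}, except that we omit the hats on functionals and matrix coefficients.

\subsection{Compact and discrete quantum groups}
The following facts can be found in \cite{Wo,KV}. Let $\G$ be a discrete quantum group. Its compact dual $\GH$ has co-multiplication $\Gam$, flipped co-multiplication $\Gop$ and Haar state $\haar$. The algebras $\li$ and $C(\GH)\subseteq\LI$ act on $\lt$, and $\LO$ is the predual of $\LI$.

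Each $\beta\in\Irr$ is represented by a unitary matrix $(u_{ij}^\beta)\in M_{n_\beta}(C(\GH))$, chosen so that
\begin{equation}\label{e:PW}
\Gop(u_{ij}^\beta)=\sum_{k}u_{kj}^\beta\ten u_{ik}^\beta,\qquad
\haar\big(u_{kl}^\gamma(u_{ij}^\beta)^*\big)=\delta_{\beta\gamma}\delta_{ik}\delta_{jl}\frac{\lambda_j^\beta}{d_\beta}.
\end{equation}
Here $d_\beta$ is the quantum dimension and the $\lambda_j^\beta>0$ are the eigenvalues of Woronowicz's matrix $F^\beta$. The $u_{ij}^\beta$ span a $*$--algebra $\Pol$, whose norm closure is $C(\GH)$ and whose weak* closure is $\LI$. With the notation $(x\cdot\haar)(y)=\haar(yx)$, the space
\[
\PP:=\Pol\cdot\haar=\mathrm{span}\{(u_{ij}^\beta)^*\cdot\haar\}
\]
is norm dense in $\LO$.

The unitary antipode $\widehat R$ is a normal involutive $*$--anti-automorphism of $\LI$ with $\Gam\widehat R=(\widehat R\ten\widehat R)\Gop$. The left fundamental unitary $\ww$ of $\GH^{\mathrm{op}}$ belongs to $\LI\oten\li'$ and satisfies
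\begin{equation}\label{e:W}
\ww^*(1\ten x)\ww=\Gop(x)\quad(x\in\LI),\qquad(\Gop\ten\id)(\ww)=\ww_{13}\ww_{23}.
\end{equation}

\subsection{Actions and crossed products}
For $T\in\B(\lt\ten K)$ and $f\in\LO$, put
\[
\Delta(T)=\ww_{12}^*T_{23}\ww_{12}\in\LI\oten\B(\lt\ten K),\qquad T\cdot f=(f\ten\id)\Delta(T).
\]
Then $\|T\cdot f\|\le\|T\|\|f\|$, and $T\mapsto T\cdot f$ is a normal map which acts on the leg $\lt$ only. On $\LI\oten\B(K)$ we have $\Delta=\Gop\ten\id$.

We record two identities. If $a\in\li\oten\B(K)$, then $\Delta(a)=1\ten a$, so that
\begin{equation}\label{e:finite}
\big(a(u_{ij}^\beta\ten1)\big)\cdot f=\sum_k\la f,u_{kj}^\beta\ra\,a(u_{ik}^\beta\ten1).
\end{equation}
Next, \eqref{e:W} gives $(\id\ten\Delta)\Delta=(\Gop\ten\id)\Delta$. Applying $f$ to the first leg, we get
\begin{equation}\label{e:inter}
\Delta(T\cdot f)=\Delta(T)\cdot f,
\end{equation}
where on the right $\lt\ten K$ takes the place of $K$.

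Let $\alpha$ be a left action of $\G$ on a von Neumann algebra $\n\subseteq\B(K)$, or on a non-degenerately represented $C^*$--algebra $A\subseteq\B(K)$ (see \cite{V1,V2}). In both cases $\alpha$ takes values in $\li\oten\B(K)$. The crossed products are the subalgebras
\[
\G\ltimes\n=\big(\alpha(\n)\cup(\LI\ten1)\big)'',\qquad
\G\ltimes_rA=\overline{\mathrm{span}}^{\,\|\cdot\|}\,\alpha(A)(C(\GH)\ten1)
\]
of $\B(\lt\ten K)$. On either one, the dual action is the restriction of $\Delta$, and the associated conditional expectation is $E=(\haar\ten\id)\Delta$. For the trivial action, the crossed products are $\LI\oten\n$ and $C(\GH)\mten A$.

\section{Fej\'er representations}

As in \cite{KR,CKN}, we say that $\G$ has the AP if, for some net $(f_\iota)$ in $\LO$, the maps $((f_\iota\ten\id)\Gam)\ten\id$ tend to the identity of $\LI\oten\B(H)$ in the point-weak* topology. Let $t$ be the transposition on $\B(H)$. Then $\widehat R\ten t$ is a normal involutive anti-automorphism of $\LI\oten\B(H)$, and conjugation by it turns $((f\ten\id)\Gam)\ten\id$ into $T\mapsto T\cdot(f\circ\widehat R)$. Hence $\G$ has the AP exactly when some net $(f_\iota)$ in $\LO$ satisfies
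\begin{equation}\label{e:AP}
T\cdot f_\iota\to T\ \text{ weak* for all }T\in\LI\oten\B(H).
\end{equation}

We begin by identifying the sums \eqref{e:sum}. This is the calculation of \cite[Lemma 3.1]{CKN}, in shortened form.

\begin{lem}\label{l:sum}
For $f\in\LO$ and a finite set $\F\subseteq\Irr$, let
\[
f_\F=\sum_{\beta\in\F}\sum_{i,j=1}^{n_\beta}\frac{d_\beta}{\lambda_i^\beta}\la f,u_{ji}^\beta\ra\,(u_{ji}^\beta)^*\cdot\haar\in\PP.
\]
Then $\sigma_{f,\F}(T)=T\cdot f_\F$ for every $T$ in a crossed product of either kind. If $f\in\PP$, then $f_\F=f$ for some $\F$.
\end{lem}

\begin{proof}
Fix $\beta$ and drop it from the notation. By unitarity,
\[
\sum_k\Gop(u_{ki}^*)(1\ten u_{kj})=\sum_lu_{li}^*\ten\sum_ku_{kl}^*u_{kj}=u_{ji}^*\ten1.
\]
Tensor with $1_K$, multiply on the left by $\Delta(T)$, and apply $\haar$ to the first leg. This gives
\[
\sum_kE\big(T(u_{ki}^*\ten1)\big)(u_{kj}\ten1)=T\cdot(u_{ji}^*\cdot\haar),
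\]
and the first claim follows. By \eqref{e:PW}, the linear map $f\mapsto f_\F$ fixes $(u_{ij}^\beta)^*\cdot\haar$ whenever $\beta\in\F$, which proves the second.
\end{proof}

The next lemma is the key step. The operators in it need not be uniformly bounded.

\begin{lem}\label{l:key}
Let $Y$ be a Banach space, $X\subseteq Y^*$ a norm closed subspace, and $\mathcal S$ a set of bounded operators on $X$. Suppose that the finite-dimensional $\mathcal S$--invariant subspaces span a dense subspace of $X$. Then for any $x\in X$ and $\phi\in X^*$ there are $x_n\in X$ and $y_n\in Y$, of norm $O(2^{-n})$, such that
\[
\phi(Sx-x)=\sum_{n=1}^\infty\la Sx_n-x_n,y_n\ra\qquad\text{for all }S\in\mathcal S.
\]
\end{lem}

\begin{proof}
A finite sum of invariant subspaces is invariant. So, by density, $x=\sum_nv_n$, where $\|v_n\|=O(4^{-n})$ and $v_n$ lies in a finite-dimensional invariant subspace $V_n$.

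Being finite-dimensional, $V_n$ is weak* closed in $Y^*$. Thus $V_n=(Y/(V_n)_\perp)^*$, and therefore $V_n^*=Y/(V_n)_\perp$, isometrically. Hence $\phi$ agrees on $V_n$ with some $w_n\in Y$ of norm at most $\|\phi\|+1$. (This is Helly's lemma; see, e.g., \cite[Chapter 4]{vN}.) Each $S\in\mathcal S$ is continuous and $Sv_n-v_n\in V_n$, so
\[
\phi(Sx-x)=\sum_n\phi(Sv_n-v_n)=\sum_n\la Sv_n-v_n,w_n\ra.
\]
Take $x_n=2^nv_n$ and $y_n=2^{-n}w_n$.
\end{proof}

\begin{prop}\label{p:nets}
For a net $(f_\iota)$ in $\LO$, the following are equivalent:
\begin{enumerate}
\item[(a)] $(f_\iota)$ satisfies \eqref{e:AP}.
\item[(b)] $T\cdot f_\iota\to T$ weak* for every Hilbert space $K$ and every $T\in\B(\lt\ten K)$.
\item[(c)] $T\cdot f_\iota\to T$ weakly for every action of $\G$ on a $C^*$--algebra $A$ and every $T\in\G\ltimes_rA$.
\end{enumerate}
\end{prop}

\begin{proof}
(a)$\Rightarrow$(b): A normal functional on $\LI\oten\B(K)$ is a countable sum of vector functionals, so it factors through the compression to $\lt\ten K_0$ for some separable $K_0\subseteq K$. This compression commutes with $T\mapsto T\cdot f$. Hence \eqref{e:AP} holds with any Hilbert space in place of $H$. For $T\in\B(\lt\ten K)$, equation \eqref{e:inter} now gives
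\[
\Delta(T\cdot f_\iota)=\Delta(T)\cdot f_\iota\to\Delta(T)\quad\text{weak*}.
\]
Conjugating by $\ww_{12}$, we obtain $1\ten(T\cdot f_\iota)\to1\ten T$ weak*.

(b)$\Rightarrow$(c): Let $Y=\B(\lt\ten K)_*$ and $X=\G\ltimes_rA\subseteq Y^*$, and let $\mathcal S$ consist of the maps $T\mapsto T\cdot f$, $f\in\LO$. For $a\in A$ and $\beta\in\Irr$, the finite-dimensional space $\mathrm{span}_{i,j}\,\alpha(a)(u_{ij}^\beta\ten1)$ is invariant by \eqref{e:finite}. These spaces have closed span $X$, so $X$ is invariant and Lemma \ref{l:key} applies.

Given $T\in X$ and $\phi\in X^*$, we obtain $T_n\in X$ and $\rho_n\in Y$, of norm $O(2^{-n})$, with $\phi(T\cdot f-T)=\sum_n\la T_n\cdot f-T_n,\rho_n\ra$ for all $f$. Let $e_n\in\K(H)$ and $\omega_n\in\B(H)_*$ be the rank one projection and the vector state given by the $n$th basis vector of $H$. The series
\begin{equation}\label{e:diag}
D=\sum_nT_n\ten e_n,\qquad\Omega=\sum_n\rho_n\ten\omega_n
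\end{equation}
converge in norm, so $\Omega$ is normal. By (b) for $K\ten H$,
\[
\phi(T\cdot f_\iota-T)=\la D\cdot f_\iota-D,\Omega\ra\to0.
\]

(c)$\Rightarrow$(a): We exchange the roles of operators and functionals. Let $Y=C(\GH)\mten\K(H)$ and $X=(\LI\oten\B(H))_*$. By Kaplansky's density theorem, restriction embeds $X$ isometrically in $Y^*$. Let $\mathcal S$ consist of the pre-adjoints of the maps $T\mapsto T\cdot f$.

For $\beta\in\Irr$, let $\PP_\beta$ be the space of those $g\in\LO$ which annihilate all $u_{kl}^\gamma$ with $\gamma\ne\beta$. It is finite-dimensional because $\Pol$ is weak* dense, and it contains each $(u_{ij}^\beta)^*\cdot\haar$ by \eqref{e:PW}. For each $\omega\in\B(H)_*$, the space $\PP_\beta\ten\omega$ is $\mathcal S$--invariant, by \eqref{e:finite} with $a\in1\ten\B(H)$. As $\PP$ is dense in $\LO$, these spaces have closed span $X$.

Given $\rho\in X$ and $T\in X^*=\LI\oten\B(H)$, Lemma \ref{l:key} therefore provides $\rho_n\in X$ and $T_n\in Y$, of norm $O(2^{-n})$, such that
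\[
\la T\cdot f_\iota-T,\rho\ra=\sum_n\la T_n\cdot f_\iota-T_n,\rho_n\ra=\la D\cdot f_\iota-D,\Omega\ra
\]
for all $\iota$, with $D$ and $\Omega$ defined by \eqref{e:diag}. This time $D$ lies in $C(\GH)\mten\K(H\ten H)$, the reduced crossed product of a trivial action. So the right side tends to $0$ by (c).
\end{proof}

We can now prove \cite[Theorems 3.2 and 3.7]{CKN} together.

\begin{thm}\label{t:main}
For a discrete quantum group $\G$, the following are equivalent:
\begin{enumerate}
\item $\G$ has the AP.
\item There are a net $(f_\iota)$ in $\Pol\cdot\haar$ and finite sets $\F_\iota\subseteq\Irr$ such that
\[
T=w^*\text{-}\lim_\iota\sigma_{f_\iota,\F_\iota}(T)
\]
for every action of $\G$ on a von Neumann algebra $\n$ and every $T\in\G\ltimes\n$.
\item There are a net $(f_\iota)$ in $\Pol\cdot\haar$ and finite sets $\F_\iota\subseteq\Irr$ such that
\[
\lim_\iota\|\sigma_{f_\iota,\F_\iota}(T)-T\|=0
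\]
for every action of $\G$ on a $C^*$--algebra $A$ and every $T\in\G\ltimes_rA$.
\end{enumerate}
\end{thm}

\begin{proof}
(1)$\Rightarrow$(2): Let $(f_\iota)$ satisfy \eqref{e:AP}, and choose $f_{\iota,m}\in\PP$ with $\|f_{\iota,m}-f_\iota\|<1/m$. Since $\|T\cdot f_{\iota,m}-T\cdot f_\iota\|\le\|T\|/m$, the net $(f_{\iota,m})$, with the product order, also satisfies \eqref{e:AP}. So we may assume that $f_\iota\in\PP$. By Lemma \ref{l:sum}, there are finite sets $\F_\iota$, depending only on $f_\iota$, with $\sigma_{f_\iota,\F_\iota}(T)=T\cdot f_\iota$. Now apply Proposition \ref{p:nets}(b).

(1)$\Rightarrow$(3): Take $(f_\iota)\subseteq\PP$ as above. Let $T_1,\dots,T_m$ belong to reduced crossed products $B_1,\dots,B_m$. By Proposition \ref{p:nets}(c), $(T_1,\dots,T_m)$ is in the weak closure of the linear subspace
\[
\{(T_1\cdot f,\dots,T_m\cdot f):f\in\PP\}\subseteq B_1\oplus\dots\oplus B_m.
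\]
By the Hahn--Banach theorem it is in the norm closure. Thus the sets
\[
\{f\in\PP:\|T\cdot f-T\|<\varepsilon\},
\]
where $\varepsilon>0$ and $T$ ranges over all reduced crossed products, have non-empty finite intersections. These intersections are subsets of $\PP$, so they form a set, which is directed by reverse inclusion. Choosing a point $g_U$ in each such intersection $U$ gives one net with $\|T\cdot g_U-T\|\to0$ for all actions and all $T$. Lemma \ref{l:sum} supplies the finite sets.

(2)$\Rightarrow$(1) and (3)$\Rightarrow$(1): Put $g_\iota=(f_\iota)_{\F_\iota}$, so that $\sigma_{f_\iota,\F_\iota}(T)=T\cdot g_\iota$ by Lemma \ref{l:sum}. Under (2), the trivial action on $\B(H)$ shows that $(g_\iota)$ satisfies \eqref{e:AP}. Under (3), $(g_\iota)$ satisfies condition (c) of Proposition \ref{p:nets}, and hence again \eqref{e:AP}.
\end{proof}

\begin{remark}
The net is never changed in Proposition \ref{p:nets}. Consequently, any net as in (3) also satisfies (2), so a single summation method serves for both kinds of crossed product. Likewise, any net as in (2) sums weakly in every reduced crossed product.
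\end{remark}

\end{document}
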